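\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}
\def\ca{\mathsf{ca}}
\def\s{\mathfrak{s}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\PP{\mathfrak{P}}
\def\V{\mathrm{V}}
\def\OO{\mathcal{O}}
\def\D{\mathsf{D}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\RG{\mathbf{R}\Gamma}
\def\lt{\otimes^{\mathbf{L}}}
\def\mod{\operatorname{mod}}
\def\spec{\operatorname{Spec}}
\def\nil{\operatorname{nil}}
\def\tr{\operatorname{tr}}
\def\depth{\operatorname{depth}}

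\begin{document}
\title{The optimal degree of stability for annihilators of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian ring of dimension $d\ge1$.
We prove, with no further hypothesis on $R$, that the $(2d+3)$-th power of the cohomology annihilator kills the $2d$-th Ext modules of all finitely generated modules.
The same holds for the annihilator of the singularity category.
Next, we show that the degree $2d$ is optimal for every $d$, even among Cohen--Macaulay normal domains.
Finally, we obtain the degree $d+1$ under a hypothesis weaker than those of Kimura's theorem.
\end{abstract}
\maketitle

\section{Introduction}

All rings in this paper are commutative, and apart from some auxiliary rings in Section 3 they are Noetherian.
For a ring $R$ and $n\ge0$, let $\ca^n(R)$ be the ideal of elements that kill $\Ext^n_R(M,N)$ for all finitely generated $R$-modules $M$ and $N$.
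These ideals form an ascending chain, whose union $\ca(R)$ is the \textit{cohomology annihilator}.
We are concerned with the degree at which their radicals become stable, in terms of $d=\dim R$.

Iyengar and Takahashi \cite{IT} obtained the degree $2d+1$ for localizations of affine algebras over a field and for equicharacteristic excellent local rings.
The degree $d+1$ for Cohen--Macaulay local rings with a canonical module is implicit in work of Dey and Takahashi \cite{DeyT}.
Kimura \cite[Theorem 1.1]{K} then proved that $\V(\ca(R))=\V(\ca^{d+1}(R))$ whenever $R$ is local or admits a dualizing complex.
For an arbitrary ring, no bound depending only on $d$ seems to have been known.

A closely related ideal is the annihilator $\s(R)$ of the singularity category of $R$.
Esentepe \cite{E} observed that $\s(R)=\ca(R)$ for Gorenstein rings of finite dimension.
Liu \cite[Proposition 1.2]{L} showed that $\ca(R)\subseteq\s(R)$ always holds, and that the two ideals have the same radical for the rings treated in \cite{IT}; see also \cite{DLMO}.
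Our first theorem applies to every ring of finite dimension, and its exponent depends only on the dimension.

\begin{thm}[Theorem \ref{upper}]\label{main1}
Let $R$ be a ring of finite dimension $d$. Then
$$
\s(R)^{2d+3}\subseteq\ca^{2d}(R)\ \text{ if } d\ge1,\qquad \s(R)^2\subseteq\ca^1(R)\ \text{ if } d=0.
$$
In particular, $\V(\s(R))=\V(\ca(R))=\V(\ca^{n}(R))$ for all $n\ge\max\{2d,1\}$.
\end{thm}

\noindent One might expect that $2d$ can be lowered to $d+1$, that is, that Kimura's theorem holds without its hypotheses.
Theorem \ref{main1} confirms this for $d\le1$.
It is false for every $d\ge2$, and in fact $2d$ cannot be lowered at all.

\begin{thm}[Theorem \ref{lower}]\label{main2}
For every $d\ge1$ and every algebraically closed field $k$, there is a Cohen--Macaulay normal domain $R$ of dimension $d$ containing $k$ such that
$$
\ca^{2d-1}(R)=0\quad\text{and}\quad\ca^{2d}(R)\ne0.
$$
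\end{thm}

\noindent Thus $\max\{2d,1\}$ is exactly the least degree at which the radicals are stable for all rings of dimension $d$.
The degree $d+1$ needs a hypothesis, and the following one includes both of Kimura's.

\begin{thm}[Theorem \ref{strata}]\label{main3}
Let $R$ be a ring of finite dimension $d$.
Suppose that the maximal ideals at which $R$ is not Gorenstein are covered by finitely many sets $\V(I)\setminus\V(f)$ such that $(R/I)_f$ admits a dualizing complex.
Then $\V(\s(R))=\V(\ca(R))=\V(\ca^{d+1}(R))$.
\end{thm}

Several ideas in the proofs come from earlier work.
For Theorem \ref{main1} we pass to a blowup on which a long initial part of a free resolution becomes diagonal, and we return by a trace map.
The trace map adapts an argument of Bhatt for perfect direct images, recorded in \cite[Lemma 3.16]{LV}.
Combining a splitting with a computation on a blowup is the strategy of Ma, McDonald, R.G.\ and Schwede \cite{MMRS} for the Brian\c{c}on--Skoda theorem.
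Annihilators of Ext over local rings have also been studied through modules of finite length in \cite{DT,X}.
For Theorem \ref{main2} we use the link between $\ca^{d+1}(R)$ and the trace of the canonical module \cite{DKT,DeyT}.
We estimate that trace on rational surface singularities in the manner of Maeda, Okuma, Watanabe and Yoshida \cite[Theorem 3.5]{MOWY}, and we glue infinitely many rings by a relative version of a construction of Hochster \cite{Ho}.
Theorem \ref{main3} is deduced from Theorem \ref{main1}, Kimura's theorem and Lyu's lifting theorem \cite{Ly}.

Section 2 proves Theorem \ref{main1}, and Section 3 constructs the rings of Theorem \ref{main2}.
Section 4 proves Theorem \ref{main3} and ends with a question about the exponent $2d+3$, which we do not claim to be optimal.

\section{Uniform stability of the radicals of cohomology annihilators}

The goal of this section is Theorem \ref{main1}. We begin by fixing notation.

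\begin{dfn}
Let $R$ be a ring.
We write $\mod R$ for the category of finitely generated $R$-modules, $\Omega^iM$ for an $i$-th syzygy of $M\in\mod R$, and $\nil R$ for the nilradical.
For a matrix $\partial$, the ideal of its $j$-minors is $I_j(\partial)$, with $I_0(\partial)=R$.
The \textit{singularity category} is the Verdier quotient of $\D^b(\mod R)$ by the perfect complexes, and $\s(R)$ is the ideal of elements that kill all of its morphisms.
Equivalently, $a\in\s(R)$ if and only if multiplication by $a$ on each object of $\D^b(\mod R)$ factors through a perfect complex.
\end{dfn}

The first lemma collects elementary facts, which we use freely.

\begin{lem}\label{basic}
Let $R$ be a ring, $a\in R$ and $n\ge1$.
\begin{enumerate}[\rm(1)]
\item One has $a\in\ca^n(R)$ if and only if $a$ kills $\Tor^R_n(M,N)$ for all $M,N\in\mod R$, or equivalently for all $R$-modules $M,N$. Moreover, $\ca^n(R)\subseteq\ca^{n+1}(R)\subseteq\s(R)$.
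\item For each prime $\p$ one has $\ca^n(R)R_\p\subseteq\ca^n(R_\p)$ and $\s(R)R_\p\subseteq\s(R_\p)$. If $a\in\ca^n(R_\m)$ for every maximal ideal $\m$, then $a\in\ca^n(R)$.
\item If $R\to R'$ is faithfully flat, then $\ca^n(R')\cap R\subseteq\ca^n(R)$.
\item If $(R,\m)$ is local, then $\ca^n(R)\subseteq\ca^n(\widehat R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $L=\Omega^{n-1}M$.
The element $a$ kills $\Ext^n_R(M,\Omega^nM)=\Ext^1_R(L,\Omega L)$ if and only if multiplication by $a$ on $L$ factors through a projective module.
In that case $a$ kills $\Ext^{i}_R(M,-)$ and $\Tor_i^R(M,-)$ for all $i\ge n$.
Conversely, the stable endomorphism ring of $L$ is isomorphic to $\Tor_1^R(L,\operatorname{Tr}L)$, where $\operatorname{Tr}$ is the Auslander transpose \cite[Lemma 3.9]{Y}.
Tor commutes with direct limits, and every object of the singularity category is a shift of such a module $L$.
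These facts prove (1).

(2), (3) Ext of finitely generated modules commutes with flat base change, and every finitely generated $R_\p$-module is a localization of one over $R$.

(4) Let $a\in\ca^n(R)$ and $M,N\in\mod\widehat R$, and let $F$ be a resolution of $M$ by finite free $\widehat R$-modules.
Then $F$ is a flat resolution over $R$, and $F\otimes_{\widehat R}N/\m^tN=F\otimes_RN/\m^tN$.
So for each $n$-cycle $z$ of $F\otimes_{\widehat R}N$, the cycle $az$ is a boundary modulo $\m^t$ for all $t$.
By Krull's intersection theorem it is a boundary. Now apply (1).
\end{proof}

The next lemma lets us disregard nilpotent elements at a fixed cost.

\begin{lem}\label{nil}
For every ring $R$ one has $\s(R)^2\cdot\nil R=0$.
\end{lem}

\begin{proof}
Let $a\in\s(R)$. We first show that $x^2=0$ implies $ax=0$.
Take a resolution $(F,\partial)$ of $R/xR$ by finite free modules with $F_0=R$.
There are a bounded complex $P$ of finite projective modules, chain maps $\alpha:F\to P$ and $\beta:P\to F$, and a homotopy $h$ with $a-\beta\alpha=\partial h+h\partial$.
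Choose $n\ge1$ with $P_i=0$ for $i\ge n$.
Put $h'_i=h_i$ for $i\ge n$ and $h'_i=0$ for $i<n$.
The chain map $\phi=a-\partial h'-h'\partial$ satisfies $\phi_0=a$ and $\phi_i=0$ for $i>n$.

Let $G$ be either $F$ or its quotient complex $F_{\ge1}$.
It resolves $R/xR$ or a shift of $xR$, and $x$ kills both modules.
Hence $x=\partial g+g\partial$ on $G$ for some homotopy $g$, and so $x\phi=\partial(g\phi)+(g\phi)\partial$ on $G$.
Since $g\phi$ has only finitely many nonzero components, the alternating sum of the traces of $x\phi$ on $G$ vanishes.
Thus
$$
x\sum_{i\ge0}(-1)^i\tr\phi_i=0=x\sum_{i\ge1}(-1)^i\tr\phi_i,
$$
and subtraction gives $ax=0$.

Now let $x$ be any nilpotent element.
If $a^2x^j=0$ with $j\ge2$, then $(ax^{j-1})^2=0$, and hence $a^2x^{j-1}=0$ by what we have shown.
Descending induction yields $a^2x=0$.
So $(ax)^2=0$, and $a'ax=0$ for all $a'\in\s(R)$.
\end{proof}

Two propositions are needed for the main theorem.
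The first one allows us to descend from an arbitrary blowup.

\begin{prop}\label{split}
For each minimal prime $\p$ of a ring $R$, let $Y_\p$ be the blowup of $\spec R/\p$ along a nonzero ideal.
Let $Y$ be the disjoint union of the $Y_\p$, and put $X=\RG(Y,\OO_Y)$.
Then for every $c\in\s(R)^3$, multiplication by $c$ on $R$ factors in $\D(R)$ through the natural morphism $\eta:R\to X$.
\end{prop}

\begin{proof}
The elements $c$ with this property form an ideal.
Let $a\in\s(R)$.
As $X\in\D^b(\mod R)$, there are a perfect complex $P$ and morphisms $\alpha:X\to P$ and $\beta:P\to X$ with $\beta\alpha=a$.
The multiplication of $X$ gives the composite
$$
X\lt_RP\xrightarrow{1\otimes\beta}X\lt_RX\longrightarrow X\xrightarrow{\ \alpha\ }P.
$$
Its adjoint followed by the trace is a morphism $\rho:X\to\RHom_R(P,P)\to R$, and $\rho\eta$ is multiplication by $t=\tr(\alpha\beta)$.

We claim that $t-a$ lies in every minimal prime $\p$.
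Suppose $a\in\p$.
Since $(\alpha\beta)^2=a\,\alpha\beta$, the endomorphism $\alpha\beta$ has square zero over the residue field $\kappa(\p)$, and so $t\in\p$.
Suppose $a\notin\p$.
Then $X_\p\cong\kappa(\p)$ is a direct summand of $P_\p$, so the Artinian local ring $R_\p$ is regular, hence a field.
Over this field $t=\tr(\beta\alpha)=a$.
The claim follows.

By Lemma \ref{nil}, for $c'\in\s(R)^2$ we have $c'a=c't=(c'\rho)\eta$.
\end{proof}

The second proposition bounds Tor along formal curves.

\begin{prop}\label{curve}
Let $(R,\m)$ be a local ring of dimension $d$.
Let $R\to V$ be a local homomorphism to a complete discrete valuation ring such that $V/\m V$ has finite length over $R$.
Then $\s(R)^2\Tor_i^R(M,V)=0$ for all $M\in\mod R$ and $i\ge d$.
\end{prop}

\begin{proof}
Put $A=\widehat R$. Then $V$ is a finite $A$-module by \cite[Theorem 8.4]{Mat}.
Choose $x\in\m$ with nonzero image in $V$, and put $V_t=V/x^tV$.
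For $N\in\mod A$ and $L\in\D(A)$, set
$$
G_N(L)=\RHom_A(\RHom_A(L,A),N).
$$
There is a morphism $\theta_L:L\lt_AN\to G_N(L)$, natural in $L$, which is an isomorphism when $L$ is perfect.

Let $a\in\s(R)$.
Since $V_t$ has finite length over $R$, we have $V_t\otimes_RA=V_t$.
So multiplication by $a$ on $V_t$ factors as $V_t\xrightarrow{\alpha}P\xrightarrow{\beta}V_t$ with $P$ perfect over $A$.
The composites of $\theta_{V_t}$ with $(\beta\otimes1)\circ\theta_P^{-1}\circ G_N(\alpha)$, in either order, are multiplication by $a$. Therefore
\begin{equation}\label{kercoker}
\text{$\s(R)$ kills the kernel and the cokernel of $H^n(\theta_{V_t})$ for all $n$ and $t$.}
\end{equation}

Put $E^j=\Ext^j_A(V,A)$, which is a finite $V$-module.
The object $\RHom_A(V,A)$ is represented by a complex of $V$-modules, and $V$ is hereditary.
So this object is isomorphic to $\bigoplus_{j\ge0}E^j[-j]$, and
\begin{equation}\label{product}
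H^n(G_N(V))\cong\prod_{j\ge0}\Ext_A^{n+j}(E^j,N).
\end{equation}

We show that $\s(R)E^j=0$ for $j\ge d$.
Take $N=A$ and $n\ne0$.
By \eqref{kercoker}, the ideal $\s(R)$ kills $H^n(G_A(V_t))$, which contains $H^n(G_A(V))/x^tH^n(G_A(V))$.
Applying Krull's intersection theorem to each factor of \eqref{product}, we see that $\s(R)$ kills $H^n(G_A(V))$.
Let $\q$ be the kernel of $A\to V$, and put $g=\depth A_\q$. As $x\notin\q$, we have $g<d$.
The $A_\q$-module $V_\q$ is nonzero of finite length, so $(E^g)_\q\ne0$.
Thus $E^g$ is not a torsion $V$-module, and it has $V$ as a direct summand.
By \eqref{product}, the module $E^j=\Ext_A^j(V,A)$ is then a direct summand of $H^{j-g}(G_A(V))$.
Hence $\s(R)E^j=0$ for all $j\ne g$.

Now take $N=M\otimes_RA$ and $i\ge d$, so that $H^{-i}(V\lt_AN)=\Tor_i^R(M,V)$.
Only the indices $j\ge i$ contribute to $H^{-i}(G_N(V))$ in \eqref{product}, so this module is killed by $\s(R)$.
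It remains to show that $a\in\s(R)$ kills each $z\in\ker H^{-i}(\theta_V)$.
By naturality and \eqref{kercoker}, the image of $az$ in $\Tor_i^R(M,V_t)$ is zero.
Thus $az\in x^t\Tor_i^R(M,V)$ for all $t$, which forces $az=0$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{upper}
Let $R$ be a ring of finite dimension $d$.
If $d=0$, then $\s(R)^2\subseteq\ca^1(R)$.
If $d\ge1$, then $\s(R)^{2d+3}\subseteq\ca^{2d}(R)$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(1) and (2) we may assume that $(R,\m)$ is local.
Write $\s=\s(R)$, and let $M,N\in\mod R$.
If $d=0$, then $\s^2\m=0$ by Lemma \ref{nil}.
So $\s^2$ kills the minimal syzygy $\Omega M$, and hence also $\Ext^1_R(M,N)$.

Assume $d\ge1$.
Let $(F,\partial)$ be a resolution of $M$ by finite free modules, and put $n=3d$.
Consider the ideals
\begin{equation}\label{ideals}
I_j(\partial_i)\quad\text{and}\quad I_j(\partial_i)+\s^2I_{j-1}(\partial_i)\qquad(1\le i\le n,\ j\ge1),
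\end{equation}
only finitely many of which are nonzero.
For each minimal prime $\p$, let $Y_\p$ be the blowup of $\spec R/\p$ along the product of those images of \eqref{ideals} in $R/\p$ which are nonzero.
Let $\pi:Y\to\spec R$ be the disjoint union of the $Y_\p$.
Each $Y_\p$ is integral of dimension at most $d$, and its closed fiber is a proper closed subset.
Hence $H^p(Y,\mathcal F)=0$ for all $p\ge d$ and all coherent sheaves $\mathcal F$, by \cite[Corollary III.11.2]{Ha}.

\smallskip
\textit{Step 1: the resolution on $Y$.}
Let $B$ be the local ring of $Y$ at a closed point.
It is a domain in which all the ideals \eqref{ideals} become principal.
It follows that $\partial_i\otimes B$ has a Smith normal form for $i\le n$.
Indeed, if $I_1(\partial_i)B$ is nonzero, it is generated by an entry $g$, which we use to clear its row and column.
The remaining block $\partial'$ satisfies $I_j(\partial_i)B=gI_{j-1}(\partial')$, and we continue by induction.

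In particular, the kernel $Z_i$ of $\partial_i\otimes B$ is a direct summand of $F_i\otimes B$.
For $i<n$, the map $(F_{i+1}\otimes B)/Z_{i+1}\to Z_i$ has the same ideals of minors as $\partial_{i+1}\otimes B$, so it also has a Smith normal form.
Therefore $F_{\le n}\otimes B$ is a direct sum of complexes of two kinds: a copy of $B$ in some degree $i$, or $B\xrightarrow{g}B$ in degrees $i+1$ and $i$ with $g\ne0$.
In both cases we call $i$ the \textit{bottom degree}.

\smallskip
\textit{Step 2: on a summand of bottom degree $i$ with $d\le i<n$, every element of $\s^2$ is null-homotopic.}
Given $0\ne f\in B$, there is a local homomorphism $B\to V$ such that $f$ has nonzero image and $R\to V$ is as in Proposition \ref{curve}.
To see this, choose $x\in\m$ nonzero in $B$, and a prime $\mathfrak Q$ of $B$ maximal among those not containing $fx$.
Then $\dim B/\mathfrak Q=1$.
Take for $V$ the normalization of a quotient of the completion of $B/\mathfrak Q$ by a minimal prime.
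Its residue field is finite over $R/\m$, and $\m V\ne0$, as required.

For a summand of the first kind, $V$ is a direct summand of $\Tor_i^R(M,V)$.
So $\s^2V=0$ for every such $V$ by Proposition \ref{curve}, and hence $\s^2B=0$.

For the second kind, let $g_1\mid\cdots\mid g_r$ be the nonzero invariant factors of $\partial_{i+1}\otimes B$.
It suffices to show $\s^2B\subseteq g_rB$.
The ideal
$$
\bigl(I_r(\partial_{i+1})+\s^2I_{r-1}(\partial_{i+1})\bigr)B=g_1\cdots g_{r-1}(g_rB+\s^2B)
$$
is principal, and hence so is $g_rB+\s^2B$.
If $g_r$ does not generate the latter, then some $c\in\s^2$ does, and $g_r=cu$ for a nonunit $u\in B$.
Choose $V$ in which $g_r$ is nonzero. Then $c\notin g_rV$.
But $V/g_rV$ is a direct summand of $\Tor^R_i(M,V)$, which contradicts Proposition \ref{curve}.

\smallskip
\textit{Step 3: cohomology on $Y$.}
Let $\mathcal N=\tau^{>-d}\mathbf L\pi^*N$, represented by a complex of coherent sheaves in cohomological degrees $1-d,\dots,0$.
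Put $\mathcal K=\mathcal Hom(\pi^*F,\mathcal N)$.
We claim that $\s^2\mathcal H^q(\mathcal K)=0$ for $d<q\le2d$.
This can be checked at closed points.
We may replace $F$ by $F_{\le n}$, since the omitted terms contribute only in degrees at least $2d+2$.
The summands of bottom degree less than $d$ contribute only in degrees at most $d$, and those of bottom degree $n$ only in degrees at least $2d+1$.
Step 2 takes care of all other summands, and the claim follows.

By the hypercohomology spectral sequence, the module
$$
\Hom_{\D(R)}(M,\RG(Y,\mathcal N)[2d])\cong H^{2d}(Y,\mathcal K)
$$
has a filtration whose factors are subquotients of $H^p(Y,\mathcal H^{2d-p}(\mathcal K))$ for $0\le p\le d-1$.
Each of these $d$ modules is killed by $\s^2$. So $\s^{2d}$ kills $H^{2d}(Y,\mathcal K)$.

\smallskip
\textit{Step 4: descent.}
Let $c\in\s^3$.
By Proposition \ref{split} and the projection formula, multiplication by $c$ on $N$ factors through $\RG(Y,\OO_Y)\lt_RN\cong\RG(Y,\mathbf L\pi^*N)$.
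The complex $\RG(Y,\tau^{\le-d}\mathbf L\pi^*N)$ has cohomology only in negative degrees, so it has no nonzero morphism to $N$.
Hence multiplication by $c$ on $N$ factors through $\RG(Y,\mathcal N)$.
Thus multiplication by $c$ on $\Ext^{2d}_R(M,N)$ factors through $H^{2d}(Y,\mathcal K)$, and we conclude that $\s^{2d}c\,\Ext_R^{2d}(M,N)=0$.
\end{proof}

The following example shows that the exponent $2$ in dimension zero is optimal.

\begin{ex}\label{artin}
Let $R=k[x,y]/(x^3,xy,y^3)$ for a field $k$, with maximal ideal $\m=xR\oplus yR$.
Multiplication by $a$ on $R/I$ factors through a free module if and only if $a\in I+(0:I)$.
For $I=(x-y)$ this ideal is $(x-y,x^2,y^2)$, so $x\notin\ca^1(R)$.
On the other hand, a map of free modules $F_1\to F_0$ sends $xF_1$ into $xF_0$ and $yF_1$ into $yF_0$.
So every minimal second syzygy is the direct sum of a module over $R/(y,x^2)$ and a module over $R/(x,y^2)$.
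It is therefore a direct sum of modules $R/I$ with $I$ one of $\m$, $(y,x^2)$ and $(x,y^2)$.
In each case $I+(0:I)=\m$. Hence $\ca^3(R)=\s(R)=\m\ne\ca^1(R)$.
\end{ex}

\section{Optimality of the degree}

This section is devoted to Theorem \ref{main2}. Fix an algebraically closed field $k$.
We first construct surface singularities, then take their fiber products over a line, and finally glue infinitely many of these into one ring.

\begin{prop}\label{surface}
For every $h\ge1$ there are a two-dimensional normal local domain $(S,\m,k)$ essentially of finite type over $k$, an element $0\ne b\in\m$, and domains $B_0,B_1,B_2$ containing $S$, with the following properties.
\begin{enumerate}[\rm(1)]
\item The ring $S/bS$ is a domain.
\item Each local ring of each $B_j$ is a localization of an \'etale algebra over a polynomial ring $k[u,v]$, in such a way that $uv$ maps to $b$.
\item There is an exact sequence $0\to S\to B_0\oplus B_1\to B_2\to0$ of $S$-modules.
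\item One has $b\Tor^S_i(-,B_j)=0$ for all $i\ge2$ and all $j$.
\item One has $b^{h-1}\notin\ca^3(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the rooted tree in which all leaves have distance $h$ from the root $o$ and every other vertex has $2h$ children.
Let $\delta_p$ be the valency of a vertex $p$.
Blow up a point of $\mathbb P^2_k$ and call the exceptional curve $E_o$.
Once $E_p$ has been created, blow up distinct points of $E_p$ lying on no other exceptional curve: one for each child $q$ of $p$, which creates $E_q$, and one more if $p\ne o$.
We keep the same names for strict transforms.
On the resulting smooth projective surface, $E=\sum_pE_p$ is a tree of smooth rational curves meeting transversally, and
$$
E_p^2=-\delta_p-1,\qquad E\cdot E_p=-1,\qquad K\cdot E_p=\delta_p-1,
$$
where $K$ is a canonical divisor.
The intersection matrix is negative definite, and $E$ is the fundamental cycle and has arithmetic genus zero.
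By Artin's theorems \cite[Theorem 2.3]{A1} and \cite[Theorems 3 and 4]{A2}, the curve $E$ contracts to a rational singularity on a normal projective surface, and the maximal ideal of this point generates $\OO(-E)$.
Let $\spec S'$ be an affine neighborhood of the point, $\m'$ its maximal ideal, and $Y'\to\spec S'$ the resolution.
Put $S=S'_{\m'}$, $Y=Y'\times_{S'}\spec S$ and $\mathcal L=\OO_Y(-E)$.
Then $\mathcal L$ is ample, $H^0(Y,\OO_Y)=S$, $H^1(Y,\OO_Y)=0$ and $H^0(Y,\mathcal L)=\m$.

(1) Let $w_1,\dots,w_l\in\m'$ be nonzero generators of the $k$-algebra $S'$, and let $W$ be the span of the $w_j$ and the $w_1w_j$.
Then $W$ generates $\OO_{Y'}(-E)$ and defines a morphism to a projective space with two-dimensional image.
Take a general $b\in W$ and write $\operatorname{div}(b)=E+C$ on $Y'$.
By Bertini's irreducibility theorem \cite[\S6]{J}, the divisor $C$ is irreducible.
It avoids the singular points of $E$, and $C\cdot E_p=1$ for all $p$.
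So $C$ is smooth along $E$ and transversal to $E$; in particular it is generically reduced.
As $S/bS$ is Cohen--Macaulay, it is a domain.

Choose $y\in W$ which, as a section of $\mathcal L$, vanishes at no point of $C\cap E$.
Then $b$ and $y$ generate $\mathcal L$ along $E$, and hence on $Y$.
Their nonvanishing loci $U_0$ and $U_1$ are affine and cover $Y$.
Let $B_0,B_1,B_2$ be the coordinate rings of $U_0$, $U_1$ and $U_0\cap U_1$.

(2) Every point of $Y$ specializes to a closed point of $E$.
At such a point, either $b=uv$ for a regular system of parameters $u,v$, or $b$ is part of a regular system of parameters $b,w$.
In the latter case put $v=1+w$ and $u=b/v$.
In both cases $u,v$ are \'etale coordinates at the point.

(3) This is the \v Cech complex of $\OO_Y$.

(4) For $s\ge1$, pull back the exact sequence $0\to\OO^{\oplus(s-1)}\to\OO(1)^{\oplus s}\to\OO(s)\to0$ along the morphism $Y\to\mathbb P^1_k$ defined by $b$ and $y$.
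Taking global sections, we get an exact sequence
$$
0\to S^{\oplus(s-1)}\to\m^{\oplus s}\to H^0(Y,\mathcal L^s)\to0.
$$
Hence $\Tor_i^S(-,H^0(Y,\mathcal L^s))\cong\Tor^S_{i+1}(-,k)^{\oplus s}$ for $i\ge2$, and this is killed by $b$.
Each $B_j$ is a direct limit of modules $H^0(Y,\mathcal L^s)$, which proves (4).

(5) Since the singularity is rational, $\omega=H^0(Y,\omega_Y)$ is a canonical module of $S$.
It is reflexive of rank one, and in particular a second syzygy.
So for $x\in\ca^3(S)$, multiplication by $x$ on $\omega$ factors through a finite free module.
Taking the trace over the fraction field, we obtain $x=\sum_i\theta_i(\eta_i)$ with $\theta_i\in\Hom_S(\omega,S)$ and $\eta_i\in\omega$.
A nonzero $\theta\in\Hom_S(\omega,S)$ defines a section of $\omega_Y^{-1}$ over $Y\setminus E$.
Let $f_p$ be its order along $E_p$.
The $\eta_i$ have no poles on $Y$, and $b$ has order one along $E_o$.
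It is therefore enough to prove $f_o\ge h$.

The divisor of $\theta$ is the sum of $\sum_pf_pE_p$ and an effective divisor with no component in $E$.
Its intersection number with $E_p$ is $1-\delta_p$. Hence
$$
(\delta_p+1)f_p\ \ge\ \delta_p-1+\sum_{q\text{ adjacent to }p}f_q.
$$
At a vertex where $f_p$ is least, this gives $f_p\ge\delta_p-1\ge0$. So all $f_p$ are nonnegative.
We show by induction on $j$ that $f_p\ge j$ if $p$ has distance $h-j$ from the root.
For $1\le j\le h$ we have $2h\le\delta_p\le2h+1$, and the $2h$ children $q$ of $p$ satisfy $f_q\ge j-1$. Thus
$$
(2h+2)f_p\ge2h-1+2h(j-1)>(2h+2)(j-1),
$$
so that $f_p\ge j$. The case $j=h$ finishes the proof.
\end{proof}

Taking fiber products raises the degree by two for each additional dimension.

\begin{prop}\label{fiber}
Let $d\ge2$ and $m=d-1$.
With the notation of Proposition \ref{surface}, put $A=k[b]$, and let $T=S\otimes_A\cdots\otimes_AS$ with $m$ factors.
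Let $\n$ be the maximal ideal of $T$ generated by the $m$ copies of $\m$.
\begin{enumerate}[\rm(1)]
\item The ring $T$ is essentially of finite type and flat over $A$, the ring $T/bT$ is a domain, and $T_\n$ is Cohen--Macaulay of dimension $d$.
\item One has $b^{h-1}\notin\ca^{2d-1}(T_\n)$.
\item There is an integer $c$, depending only on $d$, such that $b^c\in\ca^{3d}(T\otimes_AD)$ for every discrete valuation ring $D$ containing $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Unadorned tensor products are over the principal ideal domain $A$, over which torsion-free modules are flat.

(1) The ring $T/bT$ is the $m$-th tensor power over $k$ of the one-dimensional domain $S/bS$.
It is a domain because $k$ is algebraically closed, and its localization at $\n$ is Cohen--Macaulay of dimension $m$.
The rest is clear.

(2) By Proposition \ref{surface}(5) and the proof of Lemma \ref{basic}(1), there is $L\in\mod S$ with $b^{h-1}\Ext^3_S(L,\Omega^3L)\ne0$.
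Put $M=\Omega L$, $N=\Omega^3L$ and $H=\Ext_S^2(M,N)=\Ext^3_S(L,N)$.
The modules $M$ and $N$ are flat over $A$, and $H$ has finite length because $S$ is normal.
As an $A$-module, $H$ has a direct summand $A/b^sA$ with $s\ge h$.
So $H^{\otimes m}$ is a $T$-module supported at $\n$ and not killed by $b^{h-1}$.

Let $F$ be a resolution of $M$ by finite free $S$-modules.
Then $F^{\otimes m}$ is a free resolution of $M'=M^{\otimes m}$ over $T$.
With $N'=N^{\otimes m}$, we have $\Hom_T(F^{\otimes m},N')=\Hom_S(F,N)^{\otimes m}$.
The complex $\Hom_S(F,N)$ consists of flat $A$-modules, and it has $H[-2]$ as a direct summand in $\D(A)$.
Hence the $T$-linear K\"unneth map
$$
H^{\otimes m}\longrightarrow\Ext_T^{2m}(M',N')
$$
is split injective over $A$.
So $b^{h-1}$ does not kill $H'=\Ext_T^{2m}(M',N')_\n$.
By Krull's intersection theorem, it does not kill $H'/b^tH'$ for some $t$.
Since $b$ is a nonzerodivisor on $M'$, this module embeds in $\Ext_T^{2m+1}(M'/b^tM',N')_\n$, and $2m+1=2d-1$.

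(3) Call an $A$-module \textit{small} if it is killed by a power of $b$ whose exponent is bounded in terms of $d$ alone.
All homological degrees below are at most $4d$, so all the filtrations used have length bounded in terms of $d$.
Put $T'=T\otimes D$, and let $B$ be any of the $T'$-algebras $B_{j_1}\otimes\cdots\otimes B_{j_m}\otimes D$.

First we show that $b^m\Tor^B_s(-,-)=0$ for $s>d$, by the classical argument with the Noether different; compare \cite{W,IT}.
Put
$$
Q=D[u_1,v_1,\dots,u_m,v_m]/(u_1v_1-b,\dots,u_mv_m-b).
$$
By Proposition \ref{surface}(2), each local ring $B'$ of $B$ is a localization of an \'etale $Q$-algebra.
For $B'$-modules, $\Tor^{B'}$ is then a localization of $\Tor^Q$ over $B'\otimes_QB'$. So it suffices to treat $Q$.

Choose $\lambda_i\in k^\times$ and put $w_i=u_i+\lambda_iv_i$.
The polynomial ring $\Lambda=D[w_1,\dots,w_m]$ has global dimension $d$, and $Q=\Lambda[u_1,\dots,u_m]/(u_i^2-w_iu_i+\lambda_ib\mid 1\le i\le m)$ is free over $\Lambda$.
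The element $\prod_i(u_i\otimes1+1\otimes u_i-w_i)$ of $Q\otimes_\Lambda Q$ is killed by the kernel of the multiplication map, and its image in $Q$ is $\delta=\prod_i(u_i-\lambda_iv_i)$.
Consequently, multiplication by $\delta$ on a $Q$-module $L$ factors $Q$-linearly through $Q\otimes_\Lambda L$.
As $\Tor_s^Q(Q\otimes_\Lambda L,-)=\Tor^\Lambda_s(L,-)=0$ for $s>d$, the element $\delta$ kills $\Tor^Q_s$.
Letting each $\lambda_i$ take two values, we see that $u_1\cdots u_m$ kills $\Tor_s^Q$, and so does its multiple $b^m$.

Next we show that $\Tor_t^{T'}(L,B)$ is small for $m<t\le4d$ and every $T'$-module $L$.
The algebra $B$ is obtained from $T'$ by replacing the factors $S$ one at a time, and each intermediate ring is flat over its remaining factors $S$.
So $\Tor_t^{T'}(L,B)$ has a filtration whose factors are subquotients of the modules
$$
\Tor^S_{t_m}\bigl(\cdots\Tor^S_{t_1}(L,B_{j_1})\cdots,B_{j_m}\bigr),\qquad t_1+\cdots+t_m=t,
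$$
where the $i$-th Tor is taken over the $i$-th factor $S$.
Some $t_i$ is at least $2$, and so $b$ kills each of these modules by Proposition \ref{surface}(4).

Finally, let $L,L'$ be $T'$-modules.
By Proposition \ref{surface}(3) and flatness over $A$, the module $T'$ is quasi-isomorphic to a complex in cohomological degrees $0,\dots,m$ whose terms are direct sums of the algebras $B$.
Hence $\Tor_{3d}^{T'}(L,L')$ has a filtration whose factors are subquotients of direct sums of the modules
$$
H_{3d+p}(L\lt_{T'}L'\lt_{T'}B)=H_{3d+p}\bigl((L\lt_{T'}B)\lt_B(L'\lt_{T'}B)\bigr),\qquad0\le p\le m.
$$
Each of these is in turn filtered by subquotients of the modules
$$
\Tor^B_s\bigl(\Tor^{T'}_t(L,B),\Tor^{T'}_{t'}(L',B)\bigr),\qquad s+t+t'=3d+p.
$$
Since $d+2m<3d$, we have $s>d$, $t>m$ or $t'>m$.
All these modules are thus small, and so is $\Tor^{T'}_{3d}(L,L')$.
Lemma \ref{basic}(1) completes the proof.
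\end{proof}

The exponent in (2) grows with $h$, while the one in (3) does not.
We now realize all values of $h$ in a single ring.

\begin{thm}\label{lower}
For every $d\ge1$ there is a Cohen--Macaulay normal domain $R\supseteq k$ of dimension $d$ with $\ca^{2d-1}(R)=0$ and $\ca^{2d}(R)\ne0$.
\end{thm}

\begin{proof}
For $d=1$ take $R=k[x]$. Let $d\ge2$.
For each $h\ge1$, let $(T_h,\n_h)$ be the $A$-algebra and maximal ideal of Proposition \ref{fiber}, where we identify all the rings $A=k[b]$.
Put $P_l=T_1\otimes_A\cdots\otimes_AT_l$, which is Noetherian, and $P=\bigcup_lP_l$.
Then $b$ is a nonzerodivisor on $P$, and $P/bP$ is the tensor product over $k$ of the domains $T_h/bT_h$, so it is a domain.
Likewise $\PP_h=\n_hP$ is a prime ideal, with quotient $\bigotimes_{j\ne h}T_j/bT_j$.
The $\PP_h$ contain $b$, are pairwise incomparable, and satisfy
\begin{equation}\label{contract}
\PP_h\cap P_l=bP_l\quad\text{for }h>l.
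\end{equation}
Let $R$ be the localization of $P$ at the complement of $\bigcup_h\PP_h$.

\smallskip
\textit{The maximal ideals of $R$ are the $\PP_hR$.}
Let $I$ be an ideal of $P$ contained in $\bigcup_h\PP_h$. We show that it lies in some $\PP_h$.
This is clear if $I\subseteq bP$.
Otherwise choose $l_0$ and $g\in(I\cap P_{l_0})\setminus bP$.
For $l\ge l_0$, prime avoidance and \eqref{contract} give $I\cap P_l\subseteq\PP_h$ for some $h\le l$.
Since $g\in\PP_h$, we have $h\le l_0$.
One index $h$ thus works for infinitely many $l$, and then $I\subseteq\PP_h$.

\smallskip
\textit{The local rings of $R$.}
Let $D_h$ be the localization of $\bigotimes_{j\ne h}T_j$ (over $A$) at the prime ideal generated by $b$.
It is a directed union of discrete valuation rings with uniformizer $b$, and so it is a discrete valuation ring with uniformizer $b$.
The ring $R_h=P_{\PP_h}$ is the localization of $T_h\otimes_AD_h$ at the maximal ideal generated by $\n_h$.
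Hence $R_h$ is Noetherian and faithfully flat over $(T_h)_{\n_h}$, with closed fiber the field $D_h/bD_h$.
By Proposition \ref{fiber} and Lemma \ref{basic}, it is Cohen--Macaulay of dimension $d$, and
\begin{equation}\label{two}
b^c\in\ca^{3d}(R_h),\qquad b^{h-1}\notin\ca^{2d-1}(R_h),
\end{equation}
with $c$ independent of $h$.

\smallskip
\textit{The ring $R$ is a Noetherian domain.}
By Krull's intersection theorem, $\bigcap_sb^sP_l$ is killed by an element of $1+bP_l$, so it maps to zero in $R$.
Hence every nonzero element of $R$ is, up to a unit, of the form $b^sg$ with $g\in P_l\setminus bP_l$ for some $l$.
By \eqref{contract}, such a $g$ lies in only finitely many maximal ideals of $R$, and in particular $g\notin bR$.
As $b$ is a nonzerodivisor and $bR$ is prime, it follows that $R$ is a domain and that $\bigcap_sb^sR=0$.

Every nonzero ideal of $R$ is therefore of the form $b^sI$ with $I\not\subseteq bR$.
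An element $g\in I\setminus bR$ lies in only finitely many maximal ideals.
Together with finitely many elements that generate $I$ locally at those maximal ideals, it generates $I$.
Thus $R$ is Noetherian, and it is Cohen--Macaulay of dimension $d$.

\smallskip
\textit{The cohomology annihilators of $R$.}
By \eqref{two} and Lemma \ref{basic}(2) we have $b^c\in\ca^{3d}(R)$.
Theorem \ref{upper} gives $0\ne b^{c(2d+3)}\in\ca^{2d}(R)$.
In particular $R_b$ is regular.
The localization of $R$ at $bR$ is a discrete valuation ring, so $R$ is normal by Serre's criterion.

Suppose that $\ca^{2d-1}(R)$ contains a nonzero element $b^sg$, with $g$ as above.
For large $h$ the element $g$ is a unit of $R_h$, and then $b^s\in\ca^{2d-1}(R_h)$.
This contradicts \eqref{two} once $h>s$.
\end{proof}

\begin{rem}
(1) For $d\ge2$, every local ring of the ring $R$ above is essentially of finite type over a discrete valuation ring, so it admits a dualizing complex.
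Kimura's theorem holds for each of them, but the exponents are unbounded.

(2) Take $D=A_{(b)}$ in Proposition \ref{fiber}. It follows that for $d\ge2$ there is no integer $e$ with $\ca(R)^e\subseteq\ca^{2d-1}(R)$ for all $d$-dimensional Cohen--Macaulay local rings $R$ essentially of finite type over $k$.
So even for these rings, $2d$ is the least degree in which the exponent can be bounded in terms of $d$.
\end{rem}

\section{Rings for which the degree is $d+1$}

In this last section we return to the degree $d+1$.
We use Kimura's theorem, as stated in Section 1, and the following theorem of Lyu \cite[Theorem 5.1]{Ly}: if a Noetherian ring $A$ is $I$-adically complete and $A/I$ admits a dualizing complex, then so does $A$.

\begin{thm}\label{strata}
Let $R$ be a ring of finite dimension $d$.
Suppose that the maximal ideals at which $R$ is not Gorenstein are covered by finitely many sets $\V(I)\setminus\V(f)$ such that $(R/I)_f$ admits a dualizing complex.
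Then $\V(\s(R))=\V(\ca(R))=\V(\ca^{d+1}(R))$.
\end{thm}

\begin{proof}
By Theorem \ref{upper}, it suffices to show that each $a\in\ca^n(R)$ with $n>d$ has a power in $\ca^{d+1}(R)$.
We find an exponent that works in $R_\m$ for all maximal ideals $\m$.
If $R_\m$ is Gorenstein, then $\Ext^{d+1}_{R_\m}(M,N)\cong\Ext^n_{R_\m}(M,\Omega^{n-d-1}N)$ for all $M,N\in\mod R_\m$, and so $a\in\ca^{d+1}(R_\m)$.

Fix one of the finitely many pairs $(I,f)$, and let $R'$ be the $I$-adic completion of $R_f$.
By Lyu's theorem, $R'$ admits a dualizing complex.
The maximal ideals $\q'$ of $R'$ correspond to the maximal elements $\q$ of $\V(I)\setminus\V(f)$, and $R_\q\to R'_{\q'}$ induces an isomorphism of completions.
In particular $\dim R'\le d$.
Lemma \ref{basic} gives in turn $a\in\ca^n(\widehat{R_\q})$, $a\in\ca^n(R'_{\q'})$ and $a\in\ca^n(R')$.
By Kimura's theorem, $a^e\in\ca^{d+1}(R')$ for some $e$.
Localizing and applying Lemma \ref{basic}(3), we get $a^e\in\ca^{d+1}(R_\m)$ for every maximal ideal $\m$ of $R$ in $\V(I)\setminus\V(f)$.
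The largest of the finitely many exponents $e$ works for all $\m$.
\end{proof}

\begin{cor}
Let $R$ be a ring of finite dimension $d$.
Then $\V(\s(R))=\V(\ca^{d+1}(R))$ holds in each of the following cases.
\begin{enumerate}[\rm(1)]
\item The ring $R$ is semilocal.
\item The ring $R$ admits a dualizing complex.
\item For every prime $\p$ there is $f\notin\p$ such that $(R/\p)_f$ is Gorenstein.
\item One has $d\le1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) use the sets $\V(\m)$, and for (2) use $\spec R$.
In case (3), Noetherian induction covers $\spec R$ by finitely many sets $\V(\p)\setminus\V(f)$ with $(R/\p)_f$ Gorenstein, and such a ring is its own dualizing complex.
Case (4) is contained in Theorem \ref{upper}.
\end{proof}

Theorems \ref{upper} and \ref{lower} determine the optimal degree in every dimension.
The optimal exponent is determined here only in dimension zero, by Example \ref{artin}.

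\begin{ques}
Is there an integer $e$, independent of $d$, such that $\s(R)^e\subseteq\ca^{2d}(R)$ for all rings $R$ of dimension $d\ge1$?
\end{ques}

\end{document}
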